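\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bD}{\bar\Delta}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\title[Yau's conjecture and slowly varying scalar curvature]{Yau's first eigenvalue conjecture for embedded minimal hypersurfaces with slowly varying scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42, 58J50. Secondary 35P15}
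\keywords{Minimal hypersurface, first eigenvalue, curvature pinching, Cordes condition}
\begin{document}
\begin{abstract}
Consider a closed embedded minimal hypersurface $M^n$ in the unit sphere, and let $S$ be the squared norm of its second fundamental form. We show that the inequality $|\nabla S|^2\le\varepsilon_n(S+n)^3$ forces $\lambda_1=n$, forces the first eigenspace to consist of linear functions, and gives a uniform gap above $n$. Neither $S$ nor the ratio of its extreme values is assumed bounded. This extends a theorem of R.~Chen for constant $S$. When $S$ is large, no smallness is needed. For example, it suffices that $|\nabla S|^2\le S^3$ or that $\max S\le\frac92\min S$. With $\frac52$ in place of $\frac92$, the required lower bound for $S$ is an absolute multiple of $n$.
\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $n\ge2$, and
\[
 X\colon M^n\hookrightarrow\Sph^{n+1}\subset\R^{n+2}
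\]
is a smooth minimal embedding of a closed connected manifold in the unit sphere. Its shape operator is $A$, and $S=|A|^2$. The eigenvalues of $L=-\Delta_M$ are $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$.

The components of $X$ span a space $V_X$ of eigenfunctions with eigenvalue $n$ \cite{Takahashi}. It has dimension $n+2$ unless $M$ is an equator. Yau conjectured that $\lambda_1=n$ \cite[Problem~100]{Yau}. Let $\lambda_*$ be the least positive eigenvalue that has an eigenfunction orthogonal to $V_X$. Then
\[
 \lambda_*>n\quad\Longleftrightarrow\quad\lambda_1=n\ \text{ and }\ \ker(L-n)=V_X .
\]
R.~Chen recently proved that $\lambda_*>n$ whenever $S$ is constant \cite[Theorem~1.1]{Chen}. We replace the equation $\nabla S=0$ by an inequality, and we make the gap uniform.

\begin{theorem}\label{main}
For every $n$ there is $\varepsilon_n>0$ such that
\[
 |\nabla S|^2\le\varepsilon_n(S+n)^3\ \text{ on }M
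 \qquad\Longrightarrow\qquad\lambda_*\ge n+\varepsilon_n .
\]
In particular, $\lambda_1=n$ and $\ker(L-n)=V_X$. After decreasing $\varepsilon_n$, the same conclusion holds if $\max S-\min S\le\varepsilon_n(\min S+n)$.
\end{theorem}

For hypersurfaces of large curvature we obtain explicit conditions that are far from constancy.

\begin{theorem}\label{large}
For every $n$ there is $\Lambda_n$ with the following property. Suppose that $\min S\ge\Lambda_n$ and that one of these conditions holds.
\begin{enumerate}
\item[(a)] $|\nabla S|^2\le S^3$ on $M$.
\item[(b)] $|\nabla A|^2\le2S^2$ on $M$.
\item[(c)] $\max\|A\|_{\rm op}^2\le\frac92\min S$.
\end{enumerate}
Then $\lambda_*>n+\frac13$.
\end{theorem}

\begin{theorem}\label{linear}
There is an absolute constant $C_0$ such that, in every dimension,
\[
 \min S\ge C_0n\quad\text{and}\quad\max S\le\tfrac52\min S
 \qquad\Longrightarrow\qquad\lambda_*>\tfrac{401}{400}\,n .
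\]
\end{theorem}

Since $\operatorname{Scal}_M=n(n-1)-S$, conditions on $S$ are conditions on the scalar curvature. The gradient conditions above place no a priori bound on $\max S/\min S$. The size of the constant in (b) can be judged from Simons' identity \cite{Simons},
\begin{equation}\label{simons}
 \Delta_MS=2|\nabla A|^2+2S(n-S).
\end{equation}
It shows that $\int|\nabla A|^2\le\int S^2$ on every $M$. Condition (b) asks for the pointwise form of this inequality, with a factor two to spare.

For general $M$, Choi and Wang proved $\lambda_1\ge\frac n2$ \cite{ChoiWang}. Improvements that depend on $\max S$ were found in \cite{DSS,JTZ,Yu}. Zhao obtained $\lambda_1>(\frac12+c)n$, with a small $c>0$, when $\max S/\min S$ is bounded \cite{Zhao}. Tang and Yan proved the conjecture for isoparametric hypersurfaces \cite{TangYan}, and Choe and Soret proved it for certain symmetric surfaces \cite{ChoeSoret}. Chen also treated the case $\|A\|_{\rm op}^2\le\frac n2$ \cite[Proposition~7.1]{Chen}. If $\max S$ is at most slightly larger than $n$, then $M$ is an equator or a Clifford product, by work of Cui and Wang \cite{CuiWang} and of Li and Zhao \cite{LiZhao}. A proof of the whole conjecture was announced in \cite{Zeng}. Later papers regard the problem as open, and we do not use that work.

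We do not settle the conjecture without a curvature hypothesis. The constants $\varepsilon_n$ and $\Lambda_n$ come from compactness arguments. The constant $C_0$ is effective, but we have not computed it. Theorems~\ref{large} and~\ref{linear} do not rely on Chen's theorem. Theorem~\ref{main} uses it for limits of bounded curvature.

\subsection{The eigenvalue equation seen from the sphere}
Let $f\perp V_X$ be an eigenfunction with eigenvalue $\lambda$. When $S$ is large, $M$ is nearly dense in the sphere, and the measure $f\,d\sigma$ is close to a function $G$. This function solves the adjoint equation of
\[
 \bD-N:\bn^2+\lambda ,
\]
where $N$ is a local average of the projections onto the normal lines of $M$.

The main difficulty is to show that $G\ne0$, because $f$ might take opposite values on nearby sheets. Chen works in a tubular neighborhood of width $S^{-1/2}$. Under (a) or (b) we have no such neighborhood. Section~\ref{sec:jumps} replaces it by a Poincar\'e inequality that is independent of the number of sheets and of their spacing. Section~\ref{sec:normals} shows that each hypothesis of Theorem~\ref{large} gives $|N|^2\le\frac35$. This is a condition of the type introduced by Cordes \cite{Cordes}. In Section~\ref{sec:harmonics} we show that it excludes solutions with $\lambda\le n+\frac13$. There we borrow Chen's joint estimate for the harmonics of degrees two and three \cite[Section~5]{Chen}. Theorems~\ref{large} and~\ref{main} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{linear} in Section~\ref{sec:linear}.

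\section{Reduction to an equation on the sphere}\label{sec:reduction}
Bars refer to the round metric $\bar g$. We write $dx$ for volume on the sphere, $d\sigma$ for area on $M$, and $\|\cdot\|$ for the $L^2$ norm on the sphere. The distance $\dist$ and the balls $B_r(p)$ are those of the sphere, and $d_M$ is the intrinsic distance. A symmetric two-tensor at $x\in\Sph^{n+1}$ is identified with a symmetric matrix that annihilates $x$. The colon and $|\cdot|$ denote the Hilbert--Schmidt product and norm. Until Section~\ref{sec:linear}, constants depend only on $n$.

Let $\nu$ be a unit normal and put $P_\nu=\nu\nu^{\mathsf T}$. For a fixed unit vector $e$, the function $w=\nu\cdot e$ satisfies
\begin{equation}\label{gauss}
 \Delta_Mw=-Sw,\qquad|\nabla w|^2\le\|A\|_{\rm op}^2(1-w^2).
\end{equation}

\step{The harmonic extension.}
Let $Lf=\lambda f$ with $\lambda>0$, $f\ne0$ and $f\perp V_X$. Let $u$ equal $f$ on $M$ and be harmonic in both components of $\Sph^{n+1}\setminus M$. As in \cite{ChoiWang}, we use Reilly's formula \cite{Reilly}. When the formulas for the two components are added, the boundary terms containing $A$ cancel. The result is
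\begin{equation}\label{reilly}
 \int_{\Sph^{n+1}\setminus M}|\bn^2u|^2\,dx=(2\lambda-n)\|\bn u\|^2 .
\end{equation}
In particular, $\lambda\ge\frac n2$.

Call a map $F\colon\Sph^{n+1}\setminus M\to\R^{n+2}$ \emph{admissible} if it is smooth up to $M$ from each side and its jump across $M$ is parallel to $\nu$. The symbol $dF$ means the derivative away from $M$. The field $F=\bn u$ is admissible, and \eqref{reilly} gives
\begin{equation}\label{dF}
 \|dF\|^2=(2\lambda-n+1)\|\bn u\|^2 .
\end{equation}

\step{The equation.}
If $\varphi$ is smooth on the sphere, then $\Delta_M\varphi=\bD\varphi-P_\nu:\bn^2\varphi$ on $M$, by minimality. Hence the measures $G=f\,d\sigma$ and $Z=fP_\nu\,d\sigma$ satisfy
\begin{equation}\label{adjoint}
 \tr Z=G,\qquad\int G\,(\bD+\lambda)\varphi=\int Z:\bn^2\varphi
 \quad\text{for all smooth }\varphi .
\end{equation}
Moreover, $G$ annihilates constants and linear functions.

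\step{Averaging over rotations.}
Let $\mathcal D_a$ be the Lie derivatives along the fields $x_i\partial_j-x_j\partial_i$, $i<j$. Put $H_t=\exp(t\sum_a\mathcal D_a^2)$, acting on tensor fields and on tensor-valued measures. This operator is the average over rotations with respect to the heat kernel of $SO(n+2)$. On functions it equals $e^{t\bD}$. It is smoothing and self-adjoint. It commutes with $\bn^2$, with the trace and with each $\mathcal D_a$. It preserves positive semidefiniteness, and $|H_t\Psi|\le H_t|\Psi|$. In particular, it carries solutions of \eqref{adjoint} to solutions.

\step{The curvature scale.}
Define $\ell=(S+n)^{-1/2}$. Under each hypothesis of Theorem~\ref{large}, and under the gradient hypothesis of Theorem~\ref{main} with $\varepsilon_n\le1$, there is $K=K(n)\ge1$ with
\begin{equation}\label{lip}
 |\nabla\ell|\le K .
\end{equation}
In case (b) this follows from $|\nabla S|\le2|A||\nabla A|$. In case (c) we have $\max S\le\frac{9n}2\min S$, and interior estimates for minimal graphs give $|\nabla A|\le C(\max S+n)$. The other cases are immediate.

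\section{A Poincar\'e inequality for fields with normal jumps}\label{sec:jumps}
In this section we assume \eqref{lip}.

\begin{proposition}\label{prop:jumps}
Suppose also that $S\ge n$. For every admissible $F$ there is a smooth map $\widetilde F\colon\Sph^{n+1}\to\R^{n+2}$ with
\[
 \|F-\widetilde F\|\le C(\max\ell)\,\|dF\|,\qquad\|d\widetilde F\|\le C\|dF\| .
\]
\end{proposition}

\subsection{Nearby sheets}
To \emph{normalize at} $x\in M$ means to divide all lengths, including $\ell$, by $\ell(x)$. The ambient curvature then lies in $(0,\frac1n]$. Let $D_r$ be the intrinsic ball of radius $r$ about $x$. On $D_{1/(2K)}$ we have $\frac12\le\ell\le\frac32$, and so $|A|\le2$. Interior estimates provide $r_0\in(0,\frac1{2K}]$ such that $D_{r_0}$ is a graph with uniformly bounded derivatives of every order. We take $r_0$ so small that the Fermi coordinates
\[
 (y,t)\in D_{r_0}\times(-r_0,r_0)
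\]
form a chart that contains $B_{r_0/2}(x)$, with uniform bounds for the metric, its inverse and its derivatives.

Condition \eqref{lip} compares $\ell$ at points that are close in $M$. We first extend the comparison to points that are close in the sphere.

\begin{lemma}\label{lem:scale}
There is $c_0\in(0,1)$ such that $\ell(z)\ge c_0\ell(x)$ whenever $x,z\in M$ and $\dist(x,z)\le c_0\ell(x)$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of examples, normalized at $x$, with $\dist(x,z)\le\eta^2$, $\ell(z)\le\eta^2$ and $\eta\to0$. Let $\Sigma$ be the closed intrinsic ball of radius $r_0/4$ about $z$. For small $\eta$ it lies in the Fermi chart, and $\ell<\frac12$ on it. Since $M$ is embedded and $\ell\ge\frac12$ on $\{t=0\}$, the function $t$ has no zero on $\Sigma$. We may assume that it is positive there.

Let $z'$ minimize $t+\eta\,d_M(z,\cdot)$ on $\Sigma$. From $t(z)\le\eta^2$ we get $d_M(z,z')\le\eta$, so $\ell(z')\to0$. Minimality of $z'$ also gives
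\[
 t-t(z')\ge-\eta\,d_M(z',\cdot)\quad\text{on }\Sigma .
\]
Now normalize at $z'$. Along a subsequence, an intrinsic ball of fixed radius about $z'$ converges smoothly to a minimal hypersurface of $\R^{n+1}$ with $|A|=1$ at the origin. The functions $(t-t(z'))/\ell(z')$ converge to a nonzero linear function. It is nonnegative on the limit and vanishes at the origin. By the strong maximum principle the limit is flat, a contradiction.
\end{proof}

Normalize at $x$ again. By the lemma, all of $M\cap B_{c_0}(x)$ has bounded curvature. Take a point of $M$ near $x$ with $t\ne0$. By embeddedness, $t$ keeps its sign on an intrinsic ball of fixed radius about that point. Its Hessian on $M$ is bounded there, so $|\nabla t|^2\le C|t|$ on a smaller ball. Thus this part of $M$ is nearly horizontal.

Consequently there are constants $0<s_1<r_1<\min(r_0,c_0)/16$ with the following property. Put $D=D_{r_1}$. Every point of $M$ in $D\times[-s_1,s_1]$ lies on a graph $\{t=h(y)\}\subset M$ over $D_{2r_1}$ with uniformly bounded derivatives. We call these graphs \emph{sheets}. The function $h=0$ is one of them, and distinct sheets are disjoint. The difference of two sheets solves a linear uniformly elliptic equation with uniformly smooth coefficients. Harnack's inequality and the gradient estimate give
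\begin{equation}\label{harnack}
 C^{-1}|h(x)-\hat h(x)|\le|h-\hat h|,\qquad
 |h-\hat h|+|\nabla(h-\hat h)|\le C|h(x)-\hat h(x)|\quad\text{on }D .
\end{equation}
This use of Harnack's inequality is familiar from minimal foliations \cite{Solomon}.

\subsection{The local inequality}
\begin{lemma}\label{lem:local}
Suppose that $S\ge n$. There is $c_1>0$ such that, for every $x\in M$ and every admissible $F$, some $v\in\R^{n+2}$ satisfies
\[
 \int_{B_{c_1\ell(x)}(x)}|F-v|^2\,dx\le C\ell(x)^2\int_{B_{c_0\ell(x)/8}(x)}|dF|^2\,dx .
\]
\end{lemma}
\begin{proof}
Normalize at $x$. Let $h_j$ be the finitely many sheets with $|h_j(x)|\le s_1$, in increasing order, and put $t_j=h_j(x)$. Define $h(y,s)$ by interpolating the values $h(y,t_j)=h_j(y)$ linearly in $s$. Continue it with slope one beyond the extreme $t_j$. Define $P(y,s)$ by interpolating in the same way the matrices $I-P_\nu$ at the points $(y,h_j(y))$. Keep it constant in $s$ beyond the extreme $t_j$. By \eqref{harnack},
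\[
 C^{-1}\le\partial_sh\le C,\qquad|\nabla_yh|\le C,\qquad|\partial_sP|\le C .
\]

Let $s_2>0$ be small. The constants below do not depend on it. The map $(y,s)\mapsto(y,h(y,s))$ is a uniformly bi-Lipschitz chart on $Q=D\times[-s_2,s_2]$. By \eqref{harnack}, every point of $M$ in its image lies on one of the $h_j$. In this chart, therefore, $M$ is a union of slices $\{s=t_j\}$. The image lies in $B_{c_0/8}(x)$ and contains a ball about $x$ of radius comparable to $s_2$.

We have $|A(x)|^2\ge\frac12$, and $A$ has bounded derivatives. So $D$ contains two balls of fixed size on which the normal lines make a definite angle with each other. Hence
\begin{equation}\label{nonflat}
 \int_D|P(y,0)v|^2\,dy\ge c|v|^2\qquad(v\in\R^{n+2}).
\end{equation}

Put $\mathcal E=\int_Q|dF|^2$, and let $m(s)$ be the mean of $F(\cdot,s)$ over $D$. There are no jumps in the $y$ direction, so the Poincar\'e inequality on $D$ gives
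\[
 \int_Q|F-m|^2\le C\mathcal E .
\]
Choose a level $s_0$, different from every $t_j$, with $s_2\int_D|F(\cdot,s_0)-m(s_0)|^2\le C\mathcal E$. Subtract the constant $v=m(s_0)$ from $F$. This does not change the jumps.

The matrix $P(y,t_j)$ annihilates the jump of $F$ at $s=t_j$. Thus $PF$ is continuous in $s$, and
\[
 |PF|(y,s)\le|F|(y,s_0)+C\int_{-s_2}^{s_2}\bigl(|F|+|dF|\bigr)(y,s')\,ds' .
\]
It follows that $\int_Q|PF|^2\le C\mathcal E+Cs_2^2\int_Q|F|^2$. Finally,
\[
 |P(y,0)m(s)|\le|PF|+Cs_2|F|+|F-m| .
\]
We square, integrate and apply \eqref{nonflat} to $m(s)$. This yields
\[
 \int_Q|F|^2\le C\mathcal E+Cs_2^2\int_Q|F|^2 .
\]
Now fix $s_2$ so small that the last term can be absorbed.
\end{proof}

\subsection{Proof of the global inequality}
\begin{proof}[Proof of Proposition~\ref{prop:jumps}]
On the sphere define
\[
 R(p)=\min_{x\in M}\bigl(\ell(x)+\dist(p,x)\bigr).
\]
This function is positive and $1$-Lipschitz. By Lemma~\ref{lem:scale}, $c_0\ell\le R\le\ell$ on $M$. Since $\tr A=0$, there are principal curvatures of both signs with modulus at least $|A|/n$. A shortest geodesic from $M$ to $p$ has no interior focal point, so $\dist(p,M)\le n/\min|A|$. Hence $R\le C\max\ell$.

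For a small constant $\gamma$ and every $p$, there is a vector $v_p$ with
\[
 \int_{B_{\gamma R(p)}(p)}|F-v_p|^2\,dx\le CR(p)^2\int_{B_{R(p)/2}(p)}|dF|^2\,dx .
\]
If the smaller ball misses $M$, this is the usual Poincar\'e inequality. If it contains a point $x\in M$, then $\frac12R(p)\le\ell(x)\le2R(p)/c_0$. In that case Lemma~\ref{lem:local} applies once $\gamma\le\frac14\min(c_1,1)$.

Choose a Whitney cover by balls $B_{\gamma R(p_k)/2}(p_k)$ such that the balls $B_{R(p_k)/2}(p_k)$ have bounded overlap. Take a partition of unity $\chi_k$ supported in $B_{\gamma R(p_k)}(p_k)$, with $|d\chi_k|\le C/R(p_k)$. Put $\widetilde F=\sum_k\chi_kv_{p_k}$. Then, almost everywhere,
\[
 F-\widetilde F=\sum_k\chi_k(F-v_{p_k}),\qquad d\widetilde F=\sum_kd\chi_k\otimes(v_{p_k}-F).
\]
Both estimates follow by summing the local inequalities.
\end{proof}

\section{The limiting distribution of the normals}\label{sec:normals}
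Let $M_i$ be a sequence with $\min S\to\infty$, all of whose members satisfy the same one of the conditions (a), (b), (c). Let $\mu_i$ be the area measure of $M_i$, scaled to have mass one. Along a subsequence,
\[
 \mu_i\rightharpoonup\mu,\qquad P_\nu\mu_i\rightharpoonup N\mu .
\]
Here $N$ is a Borel field of positive semidefinite tensors of trace one. Put $\mathcal L=\bD-N:\bn^2$. Since $\int\Delta_{M_i}\varphi\,d\mu_i=0$, we have
\begin{equation}\label{stationary}
 \int\mathcal L\varphi\,d\mu=0\qquad(\varphi\in C^2(\Sph^{n+1})).
\end{equation}

\subsection{The size of the averaged projection}
\begin{lemma}\label{lem:spread}
At $\mu$-almost every point,
\[
 \|N\|_{\rm op}\le m_*:=\frac{5+\sqrt5}{10},\qquad|N|^2\le\frac35 .
\]
\end{lemma}
\begin{proof}
The first bound implies the second, because $\tr N=1$ and $m_*^2+(1-m_*)^2=\frac35$.

Fix a unit vector $e$ and a smooth positive function $\zeta$ on the sphere. Let $\langle\cdot\rangle$ denote the average with respect to $\zeta\mu_i$. Put $w=\nu\cdot e$ and $m=\lim\langle w^2\rangle$. Then $m$ is the average of $N(e,e)$ with respect to $\zeta\mu$. As $\zeta$ and $e$ are arbitrary, it is enough to prove $m\le m_*$. For tangent vector fields $Y_i$ on $M_i$, integration by parts shows that
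\begin{equation}\label{divY}
 \sup|Y_i|\to0\quad\Longrightarrow\quad\langle\diver Y_i\rangle\to0 .
\end{equation}

\step{Conditions \textup{(a)} and \textup{(b)}.}
In both cases
\begin{equation}\label{fisher}
 \limsup\bigl\langle S^{-3}|\nabla S|^2\bigr\rangle\le1 .
\end{equation}
For (a) this is clear. For (b), Simons' identity \eqref{simons} gives
\[
 \diver(S^{-2}\nabla S)\le2+\frac{2n}S-2S^{-3}|\nabla S|^2 ,
\]
and we apply \eqref{divY}. Next, \eqref{gauss} gives
\[
 \diver(S^{-1}w\nabla w)\le1-2w^2+|w|\sqrt{1-w^2}\;S^{-3/2}|\nabla S| .
\]
Use \eqref{divY}, \eqref{fisher}, Cauchy--Schwarz and $\langle w^4\rangle\ge\langle w^2\rangle^2$. We obtain $2m-1\le\sqrt{m(1-m)}$, which means that $m\le m_*$.

\step{Condition \textup{(c)}.}
Define $\beta\in(0,\frac\pi2)$ by $\tan\beta-\beta=\frac{2\pi}7$, and put $m_0=\frac12(1+\cos\beta)$. Since
\[
 2-\arctan2<0.893<\tfrac{2\pi}7 ,
\]
we have $\cos\beta<1/\sqrt5$. Thus $\frac12<m_0<m_*$. On $[-1,1]$ let
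\[
 q(w)=\begin{cases}m_0-w^2,&w^2\le m_0,\\ \frac92(m_0-w^2),&w^2\ge m_0 .\end{cases}
\]
The substitution $w=\cos\frac\alpha2$ gives
\[
 \int_0^1\frac{q(w)\,dw}{\sqrt{1-w^2}}=\frac14\Bigl(\pi\cos\beta-\frac72(\sin\beta-\beta\cos\beta)\Bigr)=0 .
\]
Hence the formula
\[
 \chi'(w)=\frac1{\sqrt{1-w^2}}\int_0^w\frac{q(s)\,ds}{\sqrt{1-s^2}}
\]
defines an even function $\chi\in C^2[-1,1]$ with
\[
 (1-w^2)\chi''-w\chi'=q,\qquad w\chi'\ge0 .
\]

This function is convex. Where $q\ge0$, this is visible from the equation. For $\sqrt{m_0}<w<1$, writing the integral from $w$ to $1$ gives $\chi'\le\frac94\cdot\frac\pi2<9w$. Therefore
\[
 \bigl((1-w^2)^{3/2}\chi''\bigr)'=\sqrt{1-w^2}\,(\chi'-9w)<0 .
\]
The function $(1-w^2)^{3/2}\chi''$ vanishes at $w=1$, so it is positive on this interval.

Put $k=\max\|A\|_{\rm op}^2$ and $\tau=\min(S/k,1)$. Then $k\to\infty$, and (c) gives $\frac29\le\tau\le1$. We have $S\ge k\tau$ and, by \eqref{gauss}, $|\nabla w|^2\le k\tau(1-w^2)$. It follows that
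\[
 k^{-1}\Delta_M\chi(w)\le\tau q(w)\le m_0-w^2 .
\]
Now \eqref{divY}, applied to $k^{-1}\nabla\chi(w)$, gives $m\le m_0$.
\end{proof}

We change $N$ on a $\mu$-null set so that these bounds hold everywhere.

\subsection{Traces of Sobolev functions}
\begin{lemma}\label{lem:trace}
Restriction of smooth functions extends to uniformly bounded maps from $H^1(\Sph^{n+1})$ to $L^2(\mu_i)$ and to $L^2(\mu)$. The map to $L^2(\mu)$ is injective.
\end{lemma}
\begin{proof}
Let $\mu'$ be any of these measures. The monotonicity formula \cite[\S17]{Simon} gives
\[
 \mu'(B_s(y))\le C(s/r)^n\mu'(B_r(y))\qquad(0<s\le r\le1)
\]
for every center $y$. Let $v$ be smooth, with volume mean $v_r$ on a small ball $B_r$. For $x\in B_r$, the potential estimate \cite[Lemma~7.16]{GT} and Cauchy--Schwarz give
\[
 |v(x)-v_r|^2\le C\Bigl(\int_{B_r}\frac{|\bn v(y)|}{\dist(x,y)^n}\,dy\Bigr)^2
 \le Cr^{1/2}\int_{B_r}\frac{|\bn v(y)|^2}{\dist(x,y)^{n-1/2}}\,dy .
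\]
Integrating in $x$ and using monotonicity, we obtain
\begin{equation}\label{localtrace}
 \int_{B_r}|v-v_r|^2\,d\mu'\le Cr^{1-n}\mu'(B_{4r})\int_{B_r}|\bn v|^2\,dx .
\end{equation}
A finite cover proves the first assertion. Inequality \eqref{localtrace} then extends to $H^1$.

We next show that $\mu$ is doubling. Fix $p$ in the sphere and put $q=|x-p|^2$. Then $\mathcal Lq\le2n$. For $q\le2$, Lemma~\ref{lem:spread} gives
\[
 (\bar g-N)(\bn q,\bn q)\ge(1-m_*)q(4-q)\ge q/2 .
\]
For $r\le\frac12$, $j=16n+3$ and $\varphi=(4r^2-q)_+^j$ we therefore have
\[
 \mathcal L\varphi\ge j(4r^2-q)_+^{j-2}\bigl((8n+1)q-8nr^2\bigr).
\]
By \eqref{stationary}, $\mu\{q\le2r^2\}\le C\mu\{q<r^2\}$. Since the sphere is connected, $\mu$ has full support. Also $\mu(B_{4r})\le C\mu(B_r)$ for small $r$.

If $v\in H^1$ has zero trace, \eqref{localtrace} now gives $|v_r|^2\le Cr^{1-n}\int_{B_r}|\bn v|^2$. The right side is $O(r^2)$ at almost every center. Hence $v=0$.
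\end{proof}

\section{An estimate in spherical harmonics}\label{sec:harmonics}
Section~\ref{sec:proofs} uses the next proposition with $Z=GN$. The error term is needed in Section~\ref{sec:linear}.

\begin{proposition}\label{prop:harm}
Let $\frac n2\le\lambda\le2n$, and let $G,Z\in L^2$ solve \eqref{adjoint}. Assume that $G\ne0$ and that $G$ is orthogonal to constants and linear functions. Let $N$ be a measurable field of positive semidefinite tensors with $|N|\le a$, and put
\[
 b=a+\sqrt2\,\frac{\|Z-GN\|}{\|G\|}.
\]
If $b^2\le\frac35$, then $\lambda>n+\frac13$. If $b^2\le0.595$, then also $\lambda>\frac{401}{400}n$.
\end{proposition}
\begin{proof}
Write $\E$ for the average over the sphere, and normalize so that $\E G^2=1$. Let $G_j$ be the component of $G$ of degree $j$. Put $a_j=\E G_j^2$ and $\tau_j=j(j+n)$. Thus $\sum_{j\ge2}a_j=1$.

\step{All degrees.}
Equation \eqref{adjoint} gives $(\tau_j-\lambda)a_j=-\E(Z:\bn^2G_j)$. By Bochner's formula the tensors $\bn^2G_j$ are mutually orthogonal, with squared norms $\tau_j(\tau_j-n)a_j$. Bessel's inequality yields
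\[
 \sum_{j\ge2}\frac{(\tau_j-\lambda)^2}{\tau_j(\tau_j-n)}\,a_j\le\E|Z|^2\le b^2 .
\]
Since $(\tau_j-\lambda)^2\ge(\tau_j-n)(\tau_j-2\lambda+n)$, it follows that
\begin{equation}\label{bessel}
 1-b^2\le(2\lambda-n)\sum_{j\ge2}\frac{a_j}{\tau_j}.
\end{equation}

\step{A consequence of positivity.}
This step is the argument of \cite[Lemma~5.1]{Chen}, carried out on the sphere. For a matrix field $Y$, let $Y_\perp$ be the part whose entries are orthogonal to $1$ and $G$. Put $N_k=\E(G^kN)$ for $k=0,1,2$. Bessel's inequality for $N$ and for $GN$ gives
\[
 |N_0|^2+|N_1|^2\le a^2,\qquad|N_1|^2+|N_2|^2+\E|(GN)_\perp|^2\le a^2 .
\]
The kernel $N(x):N(y)$ is nonnegative. Cauchy--Schwarz with this weight, applied to $1$ and $G(x)G(y)$, gives $|N_1|^2\le|N_0||N_2|$. Adding the two inequalities, we find
\[
 4|N_1|^2+\E|(GN)_\perp|^2\le2a^2 .
\]
The seminorm $(4|\E Y|^2+\E|Y_\perp|^2)^{1/2}$ is at most $2(\E|Y|^2)^{1/2}$. So the triangle inequality gives
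\begin{equation}\label{coupled}
 4|\E Z|^2+\E|Z_\perp|^2\le2b^2\le\tfrac65 .
\end{equation}

\step{Degrees two and three.}
Write a harmonic of degree $j$ as $\varphi=T(x,\dots,x)$, with $T$ symmetric and trace-free. Its norm is given by the standard formula
\[
 \E\varphi^2=\frac{j!\,|T|^2}{(n+2)(n+4)\cdots(n+2j)} .
\]
On tangent vectors, $\bn^2\varphi=j(j-1)T(x,\dots,x,\cdot,\cdot)-j\varphi\bar g$. For $j=2$ and $j=3$, equation \eqref{adjoint} therefore reads
\[
 (2n+2-\lambda)\E(G\varphi)=-2\,T:\E Z,\qquad
 (3n+6-\lambda)\E(G\varphi)=-6\,\E\bigl(T(x,\cdot,\cdot):Z\bigr).
\]
In the second identity we may replace $Z$ by $Z_\perp$, because $\E x=\E(Gx)=0$. Also $\E|T(x,\cdot,\cdot)|^2=|T|^2/(n+2)$. Hence
\[
 a_2\le\frac{2(n+2)(n+4)}{(2n+2-\lambda)^2}\,|\E Z|^2,\qquad
 a_3\le\frac{6(n+4)(n+6)}{(3n+6-\lambda)^2}\,\E|Z_\perp|^2 .
\]

\step{The comparison.}
In \eqref{bessel} use
\[
 \sum_{j\ge2}\frac{a_j}{\tau_j}\le\frac1{\tau_4}+\sum_{j=2,3}\Bigl(\frac1{\tau_j}-\frac1{\tau_4}\Bigr)a_j .
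\]
Together with \eqref{coupled}, the bounds for $a_2$ and $a_3$ give
\begin{equation}\label{Gamma}
 1-b^2\le\Gamma(\lambda):=(2\lambda-n)\Bigl(\frac1{4(n+4)}+\frac65\max\Bigl\{\frac{\beta_2}4,\beta_3\Bigr\}\Bigr),
\end{equation}
where
\[
 \beta_2=\frac{n+6}{2(2n+2-\lambda)^2},\qquad
 \beta_3=\frac{(n+6)(n+7)}{2(n+3)(3n+6-\lambda)^2}.
\]
The function $\Gamma$ is increasing on $[\frac n2,2n]$. At $\lambda=n+\frac13$ the maximum in \eqref{Gamma} equals $\beta_3$, since
\[
 4(n+7)(3n+5)^2-(n+3)(6n+17)^2=60n^2+39n-167>0 .
\]
After clearing denominators, the inequality $\Gamma(n+\frac13)<\frac25$ becomes
\[
 (9n+86)(n+3)(6n+17)^2-108(3n+2)(n+4)(n+6)(n+7)>0 .
\]
The left side equals $180n^3+813n^2+10553n+38274$. This proves the first assertion.

For the second, take $c=\frac1{400}$. Then
\[
 \Gamma((1+c)n)\le\frac{1+2c}{(1-c)^2}\,\Gamma(n)<\frac25\cdot\frac{1+2c}{(1-c)^2}<0.405\le1-b^2 .\qedhere
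\]
\end{proof}

\section{Passage to the limit}\label{sec:proofs}
\subsection{Large curvature}
\begin{proof}[Proof of Theorem~\ref{large}]
Suppose that the theorem fails. Then there is a sequence $M_i$ as in Section~\ref{sec:normals}, with eigenfunctions $f_i\perp V_X$ whose positive eigenvalues converge to some $\lambda\in[\frac n2,n+\frac13]$. Normalize their harmonic extensions by $\|u_i\|_{H^1}=1$.

\step{The limit is nonzero.}
By \eqref{dF}, the norms $\|dF_i\|$ of the fields $F_i=\bn u_i$ are bounded. Also $\max\ell\to0$. By Proposition~\ref{prop:jumps} and Rellich's theorem, a subsequence of $F_i$ converges in $L^2$. So we may assume that $u_i\to u$ strongly in $H^1$, and then $u\ne0$. By Lemma~\ref{lem:trace}, the measure $u\mu$ is nonzero.

For every smooth $v$, the same lemma gives
\[
 \|f_i-v\|_{L^2(\mu_i)}\le C\|u_i-v\|_{H^1},\qquad\|u-v\|_{L^2(\mu)}\le C\|u-v\|_{H^1}.
\]
Letting $v$ approach $u$, we see that $f_i\mu_i\rightharpoonup u\mu$ and $f_iP_\nu\mu_i\rightharpoonup uN\mu$. The same holds with $|f_i|$ and $|u|$ in place of $f_i$ and $u$. Thus $(u\mu,uN\mu)$ solves \eqref{adjoint}, and $u\mu$ annihilates constants and linear functions. Kato's inequality for $f_i$ gives, in the limit,
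\begin{equation}\label{kato}
 \int|u|\,(\mathcal L+\lambda)\varphi\,d\mu\ge0\qquad\text{for smooth }\varphi\ge0 .
\end{equation}

\step{The limit has a square integrable density.}
By Lemma~\ref{lem:trace}, the measure $|u|\mu$ belongs to $H^{-1}$. Put $g=H_t(|u|\mu)$ and $Y=H_t(|u|N\mu)$. Then $|Y|\le\sqrt{3/5}\,g$. Let $\varphi=(1-\bD)^{-1}g$, which is nonnegative. Applying \eqref{kato} to $H_t\varphi$, we obtain
\[
 \|g\|^2\le(1+\lambda)\int g\varphi\,dx+\sqrt{3/5}\;\|g\|\,\|\bn^2\varphi\| .
\]
Bochner's formula gives $\|\bn^2\varphi\|\le\|\bD\varphi\|\le\|g\|$. The integral $\int g\varphi\,dx=\|g\|_{H^{-1}}^2$ is bounded independently of $t$. Hence $\|g\|$ stays bounded as $t\to0$.

It follows that $u\mu=G\,dx$ with $0\ne G\in L^2$. Apply Proposition~\ref{prop:harm} with $Z=GN$ and $a^2=\frac35$. It gives $\lambda>n+\frac13$, a contradiction.
\end{proof}

\subsection{Slowly varying curvature}
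\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the first assertion fails. Then there are $M_i$ and $\varepsilon_i\to0$ with
\[
 |\nabla S|^2\le\varepsilon_i(S+n)^3,\qquad\lambda_*(M_i)<n+\varepsilon_i .
\]
In particular, $\sup|\nabla\ell|\to0$. We may assume that no $M_i$ is an equator, since an equator has $\lambda_*=2n+2$. If $\min S\ge n$ and $8\varepsilon_i\le1$, condition (a) holds. So Theorem~\ref{large} shows that $\min S$ is bounded along the sequence. Choose $x_i\in M_i$ and $\ell_0>0$ with $\ell(x_i)\ge2\ell_0$.

\step{The sheets do not approach each other.}
For $x\in M_i$, let $g(x)$ be the least $|t|>0$ such that $\exp_x(t\nu)\in M_i$. Put $\gamma_i=\inf g/\ell$. This number is positive because $M_i$ is compact and embedded. We claim that it is bounded away from zero.

Otherwise, pass to a subsequence with $\gamma_i\to0$. Normalize at a point $x$ where $g/\ell\le(1+\frac1i)\gamma_i$. After a choice of $\nu$, there is a positive sheet $h$ with $h(x)=g(x)$. On $D$ we have
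\[
 h\ge g\ge\gamma_i\ell\ge(1-o(1))\,h(x).
\]
By \eqref{harnack} and interior estimates, $h\to0$ and a subsequence of $h/h(x)$ converges smoothly to a Jacobi field $\psi$ on the limit of the discs $D$. The potential of the Jacobi operator is $\ell^{-2}$, which tends to $1$. Thus $\Delta\psi=-\psi$. But $\psi\ge1$ with equality at the center, which is impossible. The claim follows.

By the claim and \eqref{harnack}, there is $c_2>0$ with the following property. For all large $i$ and all $x\in M_i$, the set $M_i\cap B_{c_2\ell(x)}(x)$ lies in the intrinsic ball of radius $r_1\ell(x)<1$ about $x$.

\step{The diameter is bounded.}
Fix $R$. For large $i$ we have $\ell\ge\ell_0$ within intrinsic distance $R$ of $x_i$. Consider a minimizing geodesic of $M_i$ that starts at $x_i$ and has length at most $R$. Its points at integer distances from $x_i$ are $c_2\ell_0$-separated in the sphere. Their number is therefore bounded independently of $R$. Taking $R$ large, we conclude that the intrinsic diameters of the $M_i$ are bounded.

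\step{The limit.}
Along a subsequence, $\ell$ now converges uniformly to a positive constant. The curvature is bounded, and $M_i$ is a single graph in ambient balls of fixed size about its points. Hence a subsequence converges smoothly, with multiplicity one, to a closed connected embedded minimal hypersurface $M$ with constant $S$.

This limit is not an equator. Otherwise $S<n$ on $M_i$ for large $i$, and integration of \eqref{simons} would make $M_i$ an equator. So Chen's theorem \cite[Theorem~1.1]{Chen} gives $\lambda_{n+3}(M)>n$. Eigenvalues are continuous under smooth convergence. Thus $\lambda_{n+3}(M_i)\ge n+\delta$ for some $\delta>0$ and all large $i$. The space $V_X$ already accounts for $n+2$ positive eigenvalues of $M_i$ below $n+\delta$. Therefore $\lambda_*(M_i)\ge n+\delta$, a contradiction.

\step{The pinching condition.}
Suppose that $\max S-\min S\le\varepsilon(\min S+n)$ with $\varepsilon\le1$. Interior estimates give $|\nabla^2S|\le C(\min S+n)^2$. Taylor's formula along geodesics then yields
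\[
 |\nabla S|^2\le2(\max S-\min S)\max|\nabla^2S|\le C\varepsilon(S+n)^3 .
\]
So the last assertion follows from the first.
\end{proof}

\section{A curvature threshold that is linear in the dimension}\label{sec:linear}
When $\max S/\min S$ is bounded, we can replace the limit by an average over small rotations. In this section all constants are absolute, and $\|\cdot\|_M$ is the norm of $L^2(d\sigma)$.

\begin{proof}[Proof of Theorem~\ref{linear}]
Put $r=(\max S)^{-1/2}$ and $\delta=nr^2$. We assume that $\delta$ is small. The hypothesis gives $\frac25\le r^2S\le1$. Suppose that $f\perp V_X$ is an eigenfunction with $0<\lambda\le\frac{401}{400}n$ and $\|f\|_M=1$. Let $u$ be its harmonic extension and put $E=\|\bn u\|^2$.

\step{The collar.}
By Howard's theorem \cite[Theorem~3]{Howard}, the normal exponential map of $M$ is injective up to the least focal distance. So $X_\theta=\cos\theta\,X+\sin\theta\,\nu$ parametrizes a collar for $|\theta|\le\frac r2$. The eigenvalues of $\cos\theta\,I-\sin\theta\,A$ lie in $[\frac13,\frac32]$. Since $\tr A=0$, the logarithm of their product lies between $-C(n+S)\theta^2$ and $0$. Thus Dirichlet and $L^2$ integrals on the collar are comparable, with absolute constants, to those on $M\times[-\frac r2,\frac r2]$. In particular,
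\begin{equation}\label{collartrace}
 \|v\|_M^2\le C\bigl(r^{-1}\|v\|^2+r\|\bn v\|^2\bigr)\qquad(v\in H^1).
\end{equation}

Let $p_t$ be the heat kernel of the sphere and put $\rho_t=H_t(d\sigma)$. We bound $\rho_t$ as in \cite[Lemma~4.1]{Chen}. Hamilton's inequality $\bn^2\log p_t\ge-\bar g/(2t)$ \cite{Hamilton} implies
\[
 p_t(x,X_\theta)+p_t(x,X_{-\theta})\ge2e^{-\theta^2/4t}p_t(x,X).
\]
Integration over the collar gives $\rho_t\le C/r$ for $t\ge r^2/2$. For such $t$ and every tensor field $\Psi$, it follows that
\begin{equation}\label{Htrace}
 \|H_t\Psi\|_M^2\le\int\rho_t|\Psi|^2\,dx\le Cr^{-1}\|\Psi\|^2 .
\end{equation}

\step{The energy of the extension.}
Put $F=\bn u$ and $Y_\theta=F\circ X_{-\theta}-F\circ X_\theta$ for $\theta>0$. Its limit at zero is $Y_0=\psi\nu$ for some function $\psi$, and Green's formula gives $E=\int_Mf\psi\,d\sigma$. By \eqref{dF}, $\|dF\|^2\le CnE$. Hence some $\theta\in(0,\frac r2)$ satisfies
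\[
 \|Y_\theta-Y_0\|_M^2+r^2\|dY_\theta\|_M^2\le CrnE .
\]
Let $T=e^{-r^2L}$ act on each component. Since $1-e^{-s}\le\min(1,\sqrt s)$, we obtain
\begin{equation}\label{upperjump}
 \|(1-T)(\psi\nu)\|_M^2\le CrnE .
\end{equation}

For a lower bound, fix $y\in M$ and put $w=\nu\cdot\nu(y)$. By \eqref{gauss},
\[
 r^2\Delta_Mw^2\le-\tfrac45+4(1-w^2).
\]
So $z(s)=1-(e^{-sr^2L}w^2)(y)$ satisfies $z(0)=0$ and $z'\ge\frac45-4z$. Hence $z(1)\ge\frac15(1-e^{-4})>0.19$, and $(T|w|)(y)\le\frac9{10}$. The kernel of $T$ is positive and symmetric. By Schur's test,
\[
 \int_M\psi\nu\cdot T(\psi\nu)\,d\sigma\le\tfrac9{10}\|\psi\|_M^2 .
\]
With \eqref{upperjump}, this gives $E^2\le\|\psi\|_M^2\le CrnE$. Therefore
\begin{equation}\label{energy}
 E\le Cnr .
\end{equation}

\step{A replacement for the normal projection.}
Extend $A$ by zero on the span of $X$ and $\nu$. Then $LP_\nu=2SP_\nu-2A^2$. Following \cite[Section~5]{Chen}, we use this identity to define
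\[
 W=P_\nu-\tfrac5{14}r^2LP_\nu=\bigl(1-\tfrac57r^2S\bigr)P_\nu+\tfrac57r^2A^2 .
\]
Since $\frac57r^2S\in[\frac27,\frac57]$, the tensor $W$ is positive semidefinite and $|W|^2\le\frac{29}{49}$.

Take $t=r/\sqrt n$, so that $nt=r^2/t=\sqrt\delta$. Set
\[
 G=H_t(f\,d\sigma),\qquad Z=H_t(fP_\nu\,d\sigma),\qquad N=\rho_t^{-1}H_t(W\,d\sigma).
\]
The pair $(G,Z)$ solves \eqref{adjoint}, and $G$ is orthogonal to constants and linear functions. The tensor $N$ is positive semidefinite, and $|N|^2\le\frac{29}{49}$. We estimate $Z-GN$ in two steps.

\step{The first error.}
Regard a symmetric tensor field $\Psi$ as a matrix-valued function. Then $\mathcal D_a\Psi$ differs from the derivative along the rotation field by the commutator of $\Psi$ with the generating matrix $\Omega_a$. Since $\sum_a\Omega_a^{\mathsf T}\Omega_a=(n+1)I$,
\[
 |d\Psi|^2\le2\sum_a|\mathcal D_a\Psi|^2+8(n+1)|\Psi|^2 .
\]
The spectral theorem gives $\sum_a\|\mathcal D_aH_{t/2}\Psi\|^2\le t^{-1}\|\Psi\|^2$. Using \eqref{Htrace} at times $t/2$ and $t$, we get $\|d(H_t\Psi)\|_M^2\le C(rt)^{-1}\|\Psi\|^2$. Now integrate by parts on $M$. As $|dP_\nu|^2=2S\le2r^{-2}$ and $\|\nabla f\|_M^2\le2n$,
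\[
 \Bigl|\int_Mf\,(P_\nu-W):H_t\Psi\,d\sigma\Bigr|
 \le Cr\int_M|d(fH_t\Psi)|\,d\sigma\le C\sqrt{r/t}\;\|\Psi\| .
\]
By duality,
\begin{equation}\label{error1}
 \|Z-H_t(fW\,d\sigma)\|^2\le C\sqrt\delta\,/r .
\end{equation}

\step{The second error.}
We have $\|u-H_tu\|^2\le tE$ and $\|\bn(u-H_tu)\|^2\le E$. So \eqref{collartrace} and \eqref{energy} give
\begin{equation}\label{close}
 \|u-H_tu\|_M^2\le C\sqrt\delta .
\end{equation}
Nonnegative Ricci curvature implies $H_t(u^2)-(H_tu)^2\le2tH_t|\bn u|^2$ \cite[Theorem~4.7.2]{BGL}. The integral of the right side over $M$ is at most $CtE/r\le C\sqrt\delta$. Adding this to \eqref{close}, we find
\[
 \int_M\int p_t(x,y)\,|u(x)-u(y)|^2\,dx\,d\sigma(y)\le C\sqrt\delta .
\]
Let $Y$ be either $1$ or $W$. Since $f=u$ on $M$,
\[
 \bigl|H_t(fY\,d\sigma)-u\,H_t(Y\,d\sigma)\bigr|(x)\le\int_Mp_t(x,y)\,|u(y)-u(x)|\,d\sigma(y).
\]
Cauchy--Schwarz and the bound $\rho_t\le C/r$ now give
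\begin{equation}\label{error2}
 \|G-u\rho_t\|^2+\|H_t(fW\,d\sigma)-u\rho_tN\|^2\le C\sqrt\delta\,/r .
\end{equation}

\step{Conclusion.}
Let $\bar u$ be the mean of $u$. By \eqref{energy} and the Poincar\'e inequality on the sphere, $\|u-\bar u\|^2\le Cr$. For small $\delta$, \eqref{close} gives
\[
 \int G\,(u-\bar u)\,dx=\int_Mf\,H_tu\,d\sigma\ge\tfrac12 .
\]
Hence $\|G\|^2\ge c/r$. From \eqref{error1} and \eqref{error2} we conclude that
\[
 \|Z-GN\|\le C\delta^{1/4}\|G\| .
\]
Since $\frac{29}{49}<0.595$, Proposition~\ref{prop:harm} applies as soon as $\delta$ is below an absolute constant. It gives $\lambda>\frac{401}{400}n$, contrary to our assumption.
\end{proof}

\end{document}
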